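# Tetrahedral symmetry of 6j-symbols from a transposition and a four-cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs and Grøsfjeld gave a necessary and sufficient condition for the 6j-symbols of a fusion category, not assumed pivotal, to have tetrahedral symmetry. We give a short, basis-free proof. Once left and right dimensions agree, the rescaled 6j-symbol is invariant under the operators attached to one transposition and one four-cycle, with no hypothesis on the double dual. These two permutations generate $\mathfrak S_4$. So the double dual enters only in the group relations, and invariance follows from those relations.

## 1. Introduction

Fuchs and Grøsfjeld [FG] consider a linear form $\mathbb F$, whose values are rescaled 6j-symbols, and three operators $\tau_{12},\tau_{23},\tau_{34}$ that exchange vertices of a tetrahedron. Their main theorem [FG, Theorem 4.8 and Corollary 4.9] says that these operators generate an $\mathfrak S_4$-action preserving $\mathbb F$ if and only if left and right dimensions coincide and certain signs $\varepsilon_\alpha$ all equal $1$. The signs are normalized eigenvalues of the double dual. They go back to [ENO] and are studied in [HH, Ba].

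**Previous results and proofs.**

* Barrett and Westbury [BW] proved tetrahedral symmetry for spherical categories. Fuchs, Ganchev, Szlachányi and Vecsernyés [FGSV] proved it for rigid $C^*$-categories. In both settings the left and right traces are cyclic and equal.
* Geer, Kashaev and Turaev [GKT] assume no pivotal structure. Their "fundamental lemma" gives one identity for each of the three transpositions. Two of these involve the transposes of the operators that bend a leg. To deduce the theorem, one must still compute these transposes in terms of dimensions and the double dual.
* The proof in [FG] is the only proof of the full equivalence that I know. It expresses the double dual through matrices $\mathrm M$ built from special 6j-symbols, using a twisted cyclicity of traces. It shows that a multiple of $\mathrm M$ is an involution and diagonalizes it. It then computes the effect of each transposition on $\mathbb F$ in eigenbases [FG, Lemmas 3.7 and 3.9, Examples A.4 and A.5, Proposition 4.6].

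**What is new.** The theorem is that of [FG]; the contribution is the proof. The difficult step in the earlier approaches is to compare $\mathbb F\tau_{12}$ and $\mathbb F\tau_{34}$ with $\mathbb F$. We avoid it by comparing $\mathbb F\tau_{12}$ with $\mathbb F\tau_{34}\tau_{23}$. When left and right dimensions agree, these two are the same closed diagram. Hence $\mathbb F$ is fixed by the four-cycle $\tau_{34}\tau_{23}\tau_{12}$, whatever the signs are. It is also fixed by $\tau_{23}$, and these two elements generate the group. To my knowledge this argument has not appeared before.

The proof needs no cyclicity of traces, transposes, matrices $\mathrm M$, diagonalization or expansion in bases. Its elementary ingredients are known, and we reprove them. Lemma 3 corresponds to [FG, Lemma 4.2], and Lemma 4(a) is in [GKT] and [FG]. The device of closing one strand to the left and one to the right occurs in [FG, Example A.4], with reference to [Ba].

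Section 2 gives the definitions and Section 3 the proof. Section 4, which the proof does not use, derives from the same two lemmas the facts that the earlier proof had to establish first.

## 2. Definitions and statement

Let $\Bbbk$ be an algebraically closed field of characteristic zero. Let $\mathcal D$ be a semisimple $\Bbbk$-linear monoidal category with a finite set $S\ni\mathbf 1$ of representatives of its simple objects. We identify $\operatorname{End}(i)$ with $\Bbbk$ for $i\in S$. By semisimplicity, composition is a perfect pairing $\operatorname{Hom}(X,i)\times\operatorname{Hom}(i,X)\to\Bbbk$.

We suppress associativity and unit constraints by Mac Lane's coherence theorem. We write $ij$ for the object $i\otimes j$, and $i\otimes f$ for $\mathrm{id}_i\otimes f$. Juxtaposition of morphisms is composition.

### Cups and caps

We assume given an involution $i\mapsto\bar i$ of $S$ and morphisms $b_i:\mathbf 1\to i\bar i$ and $e_i:i\bar i\to\mathbf 1$ satisfying the snake identities

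$$(i\otimes e_{\bar i})(b_i\otimes i)=\mathrm{id}_i=(e_i\otimes i)(i\otimes b_{\bar i}).\tag{1}$$

This covers both settings of [FG].

* In a fusion category, choose a dual $\bar i\in S$ of each $i$, with duality morphisms $e_{\bar i},b_i$. Then $\bar{\bar i}=i$, because every object is isomorphic to its double dual [EGNO, Proposition 4.8.1].
* In a veined fusion category, $b_i$ and $e_i$ are the cups and caps of [FG, Definition 3.1], with arbitrary parameters $\mu_i$. They are normalized precisely so that the first identity in (1) holds. The second follows: if its composite is the scalar $z$, then $zb_{\bar i}=(\bar i\otimes e_i\otimes i)(b_{\bar i}\otimes b_{\bar i})=b_{\bar i}$.

The left dimension of $i$ is $d_i=e_ib_i$, and its right dimension is $d_{\bar i}$. These are nonzero, since $e_i$ and $b_i$ span perfectly paired one-dimensional spaces. By (1), $d_{\mathbf 1}=1$.

### Bending a leg

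Let $H=\bigoplus_{i,j,k\in S}\big(\operatorname{Hom}(ij,k)\oplus\operatorname{Hom}(k,ij)\big)$. Define operators $L,R$ on $H$, called $\breve L,\breve R$ in [FG], as follows. For $f:ij\to k$ and $g:k\to ij$,

$$
\begin{aligned}
Lf&=(\bar i\otimes f)(b_{\bar i}\otimes j):\ j\to\bar ik, &\qquad Rf&=(f\otimes\bar j)(i\otimes b_j):\ i\to k\bar j,\\
Lg&=(e_{\bar i}\otimes j)(\bar i\otimes g):\ \bar ik\to j, & Rg&=(i\otimes e_j)(g\otimes\bar j):\ k\bar j\to i.
\end{aligned}
$$

The snake identities give $L^2=R^2=1$. For example, $L^2f=f(e_i\otimes ij)(i\otimes b_{\bar i}\otimes j)=f$. Put

$$C=(LR)^3,\qquad\text{so that}\qquad LCL=C^{-1}.$$

The dual $(-)^\cap$ of a morphism is defined in the usual way, using the nested cups and caps $b_{ij}=(i\otimes b_j\otimes\bar i)b_i$ and $e_{ij}=e_i(i\otimes e_j\otimes\bar i)$. Substituting the definitions of $L$ and $R$ gives

$$
\begin{aligned}
f^\cap&:=(e_{\bar k}\otimes\bar j\,\bar i)(\bar k\otimes f\otimes\bar j\,\bar i)(\bar k\otimes b_{ij})=RLRf,\\
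g^\cap&:=(e_{\bar j\,\bar i}\otimes\bar k)(\bar j\,\bar i\otimes g\otimes\bar k)(\bar j\,\bar i\otimes b_k)=LRLg.
\end{aligned}
$$

Thus $f^{\cap\cap}=Cf$.

### Tetrahedra

We write a pure tensor in $H^{\otimes4}$ as a quadruple. Let $W^+$ be the direct sum, over all *labels* $(i,j,k,p,q,l)\in S^6$, of the spaces spanned by the tensors

$$t=(\beta,\delta,\alpha,\gamma),\qquad \beta:jk\to p,\quad \delta:l\to qk,\quad \alpha:ip\to l,\quad \gamma:q\to ij.$$

Define $W^-$ in the same way with all four arrows reversed. On $W=W^+\oplus W^-$, the space $\mathrm H^{(4)}$ of [FG], define

$$
\begin{aligned}
\tau_{12}t&=(\delta,\beta,L\alpha,L\gamma), &&\text{with labels }(\bar i,q,k,l,j,p),\\
\tau_{23}t&=(L\beta,\alpha,\delta,R\gamma), &&\text{with labels }(q,\bar j,p,k,i,l),\\
\tau_{34}t&=(R\beta,R\delta,\gamma,\alpha), &&\text{with labels }(i,p,\bar k,j,l,q).
\end{aligned}\tag{2}
$$

Each operator exchanges $W^+$ and $W^-$. They *generate an $\mathfrak S_4$-action* if $(n,n+1)\mapsto\tau_{n,n+1}$ extends to a representation of $\mathfrak S_4$.

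The 6j-symbol is the linear form $T:W\to\Bbbk$ given by

$$T(t)=\alpha(i\otimes\beta)(\gamma\otimes k)\delta\ \text{ on }W^+,\qquad T(t)=\delta(\gamma\otimes k)(i\otimes\beta)\alpha\ \text{ on }W^-.$$

Both composites lie in $\operatorname{End}(l)=\Bbbk$. To recover the usual matrix entries, compose their defining expansion $\alpha(i\otimes\beta)=\sum\mathrm F\cdot\delta'(\gamma'\otimes k)$ with dual basis vectors. This gives $T$ on $W^+$. The entries of $\mathrm F^{-1}$ likewise give $T$ on $W^-$.

### The rescaled form and the signs

Choose square roots $w_i=w_{\bar i}$ of $d_id_{\bar i}$, with the convention

$$w_i=d_i\quad\text{whenever } d_i=d_{\bar i}.\tag{3}$$

This convention is implicit in the theorem of [FG]; Remark 5 treats other choices. Define

$$\mathbb F(t)=w_l\,T(t).$$

Put $r_i=d_i/w_i$. This is a square root of $d_i/d_{\bar i}$, and $r_ir_{\bar i}=1$. Define

$$E=\frac{r_k}{r_ir_j}\,C\qquad\text{on }\operatorname{Hom}(ij,k)\text{ and on }\operatorname{Hom}(k,ij).$$

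The signs of [FG] are defined by $\alpha^{\cap\cap}=\varepsilon_\alpha\, r_ir_jr_{\bar k}\,\alpha$, that is, by $E\alpha=\varepsilon_\alpha\alpha$, for $\alpha$ in an eigenbasis of $\operatorname{Hom}(ij,k)$. So *all signs equal $1$* means that $E=1$ on every $\operatorname{Hom}(ij,k)$. (Section 4 shows that $E^2=1$, so eigenbases always exist.)

**Theorem 1** ([FG, Theorem 4.8]). *The operators $\tau_{12},\tau_{23},\tau_{34}$ generate an $\mathfrak S_4$-action that leaves $\mathbb F$ invariant if and only if $d_i=d_{\bar i}$ for all $i\in S$ and all signs $\varepsilon_\alpha$ equal $1$.*

**Corollary 2** ([FG, Corollary 4.9]). *In any fusion category the cups and caps can be rescaled, without changing $\mathbb F$ or the signs, so that the following holds: the operators generate an $\mathfrak S_4$-action that leaves $\mathbb F$ invariant if and only if all signs equal $1$.*

## 3. Proof

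Reversing all arrows and exchanging $b_i$ with $e_i$ preserves (1) and the definitions of $d_i$, $L$, $R$ and $T$. It exchanges $W^+$ and $W^-$. It therefore suffices to compute on $W^+$.

For an operator $A$ on $H$, write $A_n$ for its action on the $n$-th entry of a quadruple.

**Lemma 3.** *The operators (2) are involutions, and*

$$\tau_{12}\tau_{34}=\tau_{34}\tau_{12},\qquad(\tau_{12}\tau_{23})^3=C_4,\qquad(\tau_{23}\tau_{34})^3=C_1.$$

*They generate an $\mathfrak S_4$-action if and only if $C=1$.*

*Proof.* They are involutions because $L^2=R^2=1$. From (2),

$$
\begin{aligned}
\tau_{12}\tau_{34}t&=(R\delta,R\beta,L\gamma,L\alpha)=\tau_{34}\tau_{12}t,\\
\tau_{12}\tau_{23}t&=(\alpha,L\beta,L\delta,LR\gamma),\\
\tau_{23}\tau_{34}t&=(LR\beta,\gamma,R\delta,R\alpha).
\end{aligned}
$$

In three applications of $\tau_{12}\tau_{23}$, each of the first three entries returns to its place and receives $L$ twice. The fourth receives $(LR)^3$. The same reasoning applies to $\tau_{23}\tau_{34}$.

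If $C=1$, these relations are the Coxeter presentation of $\mathfrak S_4$. Conversely, an $\mathfrak S_4$-action has $C_4=1$. By semisimplicity, every nonzero $\gamma:q\to ij$ is the fourth entry of a nonzero tensor

$$(\mathrm{id}_j,\mathrm{id}_q,\alpha,\gamma),\qquad k=\mathbf 1,\quad p=j,\quad l=q.\tag{4}$$

The same holds with arrows reversed. Hence $C=1$. ∎

**Lemma 4.** *For every $t$ with labels $(i,j,k,p,q,l)$,*

$$\text{(a)}\quad T(\tau_{23}t)=T(t),\qquad\qquad\text{(b)}\quad d_p\,T(\tau_{12}t)=d_{\bar i}\,T(\tau_{34}\tau_{23}t).$$

*Proof.* Let $t=(\beta,\delta,\alpha,\gamma)\in W^+$, and put

$$m=(i\otimes\beta)(\gamma\otimes k):qk\to ip,\qquad u=m\,\delta\,\alpha\in\operatorname{End}(ip).$$

The interchange law and one snake identity give

$$(R\gamma\otimes p)(q\otimes L\beta)=(i\otimes\beta)(i\otimes e_j\otimes jk)(ij\otimes b_{\bar j}\otimes k)(\gamma\otimes k)=m.\tag{5}$$

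So $T(\tau_{23}t)=\alpha(R\gamma\otimes p)(q\otimes L\beta)\delta=\alpha m\delta=T(t)$, which is (a).

For (b), the interchange law gives $\beta(L\gamma\otimes k)=(e_{\bar i}\otimes p)(\bar i\otimes m)$. Hence

$$T(\tau_{12}t)=\beta(L\gamma\otimes k)(\bar i\otimes\delta)(L\alpha)=(e_{\bar i}\otimes p)(\bar i\otimes u)(b_{\bar i}\otimes p).\tag{6}$$

Next, $\tau_{34}\tau_{23}t=(RL\beta,R\alpha,R\gamma,\delta)$, where $RL\beta=(\bar j\otimes e_p)(L\beta\otimes\bar p)$. The interchange law and (5) give $(R\gamma)(q\otimes RL\beta)=(i\otimes e_p)(m\otimes\bar p)$. Hence

$$T(\tau_{34}\tau_{23}t)=(R\gamma)(q\otimes RL\beta)(\delta\otimes\bar p)(R\alpha)=(i\otimes e_p)(u\otimes\bar p)(i\otimes b_p).\tag{7}$$

Thus (6) is $u$ with its left strand closed to the left, and (7) is the same $u$ with its right strand closed to the right. Now close both strands:

$$(e_{\bar i}\otimes e_p)(\bar i\otimes u\otimes\bar p)(b_{\bar i}\otimes b_p)\in\Bbbk .$$

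By (6), this scalar equals $T(\tau_{12}t)\,e_pb_p$. By (7), it equals $T(\tau_{34}\tau_{23}t)\,e_{\bar i}b_{\bar i}$. This is (b). ∎

**Proof of Theorem 1.** Suppose that $d_i=d_{\bar i}$ for all $i$ and that all signs equal $1$. Then $w_i=d_i$ and $E=C$, so $C=1$ on the spaces $\operatorname{Hom}(ij,k)$. Since $L$ exchanges the two kinds of summands of $H$ and $LCL=C^{-1}$, we get $C=1$ on $H$. By Lemma 3, the operators generate an $\mathfrak S_4$-action.

The last labels of $\tau_{23}t$, $\tau_{12}t$ and $\tau_{34}\tau_{23}t$ are $l$, $p$ and $i$ respectively. So Lemma 4 says

$$\mathbb F\tau_{23}=\mathbb F,\qquad \mathbb F\tau_{12}=\mathbb F\tau_{34}\tau_{23}.$$

The stabilizer of $\mathbb F$ therefore contains $\tau_{23}$ and the four-cycle $c=\tau_{34}\tau_{23}\tau_{12}$. In $\mathfrak S_4$ we have $c\tau_{23}c^{-1}=\tau_{12}$ and $c^{-1}\tau_{23}c=\tau_{34}$. So the stabilizer is the whole group.

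Conversely, suppose that the operators generate an $\mathfrak S_4$-action fixing $\mathbb F$. Take $j=k=p=\mathbf 1$ and $q=l=i$, and let all four entries of $t$ be identities. Then $u=\mathrm{id}_i$, and (6) gives

$$w_i=\mathbb F(t)=\mathbb F(\tau_{12}t)=d_{\bar i}.\tag{8}$$

Since $w_i=w_{\bar i}$, we get $d_i=d_{\bar i}=w_i$, and hence $E=C$. By Lemma 3, $C=1$. So all signs equal $1$. ∎

**Proof of Corollary 2.** From each pair $\{i,\bar i\}$ with $d_i\ne d_{\bar i}$ choose one member $i$. Replace $b_i$ by $r_i^{-1}b_i$ and $e_{\bar i}$ by $r_ie_{\bar i}$. This preserves (1) and makes both $d_i$ and $d_{\bar i}$ equal to $w_i$. We keep the same roots $w_i$, and hence the same $\mathbb F$.

On $\operatorname{Hom}(ij,k)$, the six steps of $C$ attach $b_j,e_{\bar k},b_i,e_j,b_{\bar k},e_i$ in turn. So $C$ is rescaled by the same factor as $d_id_jd_{\bar k}$, and $E=C/(r_ir_jr_{\bar k})$ is unchanged. Now apply Theorem 1. ∎

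**Remark 5 (other square roots).** For arbitrary roots $w_i=w_{\bar i}$ with $w_{\mathbf 1}=1$, the same proof gives Theorem 1 with the dimension condition written as $d_i=d_{\bar i}=w_i$. Some such condition on the roots is necessary. Take $\mathbb Z/2$-graded vector spaces with the obvious cups and caps, and choose $w_g=-1$ for the nontrivial simple object $g$. The dimensions coincide and $E=1$, but (8) fails.

## 4. Complement: arbitrary dimensions and signs

The same two lemmas give the involutivity of $E$, known from [ENO, HH, Ba]. They also give, in basis-free form, the sign-twisted symmetries of [FG, Proposition 4.6].

**Proposition 6.** *With no assumption on dimensions or signs, $E^2=1$. For $t$ with labels $(i,j,k,p,q,l)$,*

$$\mathbb F(\tau_{12}t)=r_{\bar i}\,\mathbb F(E_3t),\qquad\mathbb F(\tau_{23}t)=\mathbb F(t),\qquad\mathbb F(\tau_{34}t)=r_k\,\mathbb F(E_2t).$$

*Proof.* Define $s_1t=r_i\tau_{12}t$, $s_2t=\tau_{23}t$ and $s_3t=r_k^{-1}\tau_{34}t$. By Lemma 3 and the labels in (2), these are involutions and $s_1s_3=s_3s_1$. Three applications of $s_1s_2$ collect the factor $r_qr_{\bar j}r_{\bar i}$. Three applications of $s_2s_3$ collect $(r_kr_jr_{\bar p})^{-1}$. Hence

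$$(s_1s_2)^3=E_4,\qquad(s_2s_3)^3=E_1.$$

Lemma 4 becomes $\mathbb Fs_2=\mathbb F$ and $\mathbb Fs_1=\mathbb Fs_3s_2$. So $\mathbb F$ is fixed by $s_2$ and by $c=s_3s_2s_1$, and therefore by

$$
\begin{aligned}
cs_2c^{-1}&=s_3(s_2s_1)^3s_1s_3=s_3E_4^{-1}s_1s_3=E_3^{-1}s_1,\\
c^{-1}s_2c&=s_1(s_2s_3)^3s_3s_1=s_1E_1s_3s_1=E_2s_3.
\end{aligned}
$$

Here we used $s_3E_4=E_3s_3$ and $s_1E_1=E_2s_1$, which are immediate from (2). Thus $\mathbb Fs_1=\mathbb FE_3^{-1}$ and $\mathbb Fs_3=\mathbb FE_2$. Since also $E_2s_2=s_2E_3$,

$$\mathbb FE_3^{-1}=\mathbb Fs_1=\mathbb Fs_3s_2=\mathbb FE_2s_2=\mathbb Fs_2E_3=\mathbb FE_3.$$

This proves the three formulas.

On the tensors (4), the equality $\mathbb FE_3^{-1}=\mathbb FE_3$ says that $(E^{-1}\alpha)\gamma=(E\alpha)\gamma$ for all $\alpha:ij\to q$ and $\gamma:q\to ij$. The composition pairing is perfect, so $E^{-1}\alpha=E\alpha$. The same holds with arrows reversed. Hence $E^2=1$. ∎

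## References

[Ba] B. Bartlett, *Fusion categories via string diagrams*, Commun. Contemp. Math. 18 (2016), 1550080; arXiv:1502.02882.

[BW] J. W. Barrett and B. W. Westbury, *Invariants of piecewise-linear 3-manifolds*, Trans. Amer. Math. Soc. 348 (1996), 3997–4022; arXiv:hep-th/9311155.

[EGNO] P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, *Tensor Categories*, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

[ENO] P. Etingof, D. Nikshych and V. Ostrik, *On fusion categories*, Ann. of Math. 162 (2005), 581–642.

[FG] J. Fuchs and T. Grøsfjeld, *Tetrahedral symmetry of 6j-symbols in fusion categories*, J. Pure Appl. Algebra 227 (2023), 107112; arXiv:2106.16186. Statement numbers refer to the arXiv version.

[FGSV] J. Fuchs, A. Ganchev, K. Szlachányi and P. Vecsernyés, *$S_4$-symmetry of 6j-symbols and Frobenius–Schur indicators in rigid monoidal $C^*$-categories*, J. Math. Phys. 40 (1999), 408–426; arXiv:physics/9803038.

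[GKT] N. Geer, R. Kashaev and V. Turaev, *Tetrahedral forms in monoidal categories and 3-manifold invariants*, J. Reine Angew. Math. 673 (2012), 69–123; arXiv:1008.3103.

[HH] T. J. Hagge and S.-M. Hong, *Some non-braided fusion categories of rank three*, Commun. Contemp. Math. 11 (2009), 615–637; arXiv:0704.0208.
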